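\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\bigskip\bigskip
\centerline{\Large\bf Montonen-Olive Duality on the Coulomb Branch}
\bigskip\bigskip\bigskip

\begin{abstract}
Far out on its Coulomb branch, ${\cal N}=4$ Yang-Mills theory looks like a set of Maxwell multiplets. Globally, its gauge group is the normalizer of a maximal torus. This group is non-Abelian, and with the Maxwell action alone electric-magnetic duality fails. We show that the heavy gauginos leave behind a sign that repairs it. With this sign, Montonen-Olive duality of the low energy path integral follows from a Fourier transform. The derivation holds for every simple gauge group, on every closed oriented four-manifold, with arbitrary Weyl monodromy and 't Hooft flux. It rests on a Dirac quantization law for the normalizers of dual groups. The dual group is determined uniquely by the calculation, which distinguishes even $SO(2n+1)$ from $Sp(n)$.
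\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

The duality of free photons is a Fourier transform. One integrates over field strengths, imposes the Bianchi identity with a multiplier, and finds that the multiplier is the dual potential. Polchinski's review~\cite{Pol} works this out for one photon in a spacetime without topology. It contrasts this with the Montonen-Olive duality~\cite{MO} between ${\cal N}=4$ theories with gauge groups $G$ and $G^\vee$, which has much evidence behind it but no derivation. We will extend the Fourier transform to the low energy limit of these theories on the Coulomb branch, in all topological sectors.

It might seem that there is nothing to do, since the light gauge fields are photons. But the moduli space is $(\ft\otimes\R^6)/W$, where $\ft$ is the Lie algebra of a maximal torus $T$ and $W$ is the Weyl group. Its singularities have codimension six. The scalars can therefore have any Weyl monodromy around the loops of spacetime, while the charged fields stay heavy everywhere. The structure group is then the normalizer $N$ of $T$,
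\be
1\to T\to N\to W\to 1\,. \label{ext}
\ee
This extension often does not split, and it knows a great deal: $N$ determines $G$~\cite{Tits,CWW}. Its effect is to shift the quantization of the fluxes by half-units, and to forbid some scalar configurations altogether. The shifts and the forbidden configurations are different for $G$ and $G^\vee$. We will see an example in which the Maxwell path integral is positive for $SO(3)$ and zero for $SU(2)$.

The resolution has three parts. Each pair of roots $\pm\alpha$ gives a real two-plane of heavy fields. These planes form an $O(2)$ bundle $R$ over a finite cover $\hat M$ of the spacetime $M$. First, we will show that integrating out the gauginos produces a sign $(-1)^\nu$, where
\be
\nu=\int_{\hat M} w_2(R)\,w_1(R)^2 \pmod 2 \label{nu}
\ee
and $w_i$ are Stiefel-Whitney classes. Second, any gauge fields for the normalizers in $G$ and $G^\vee$, with the same Weyl monodromy, obey
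\be
\exp\Big(2\pi i\int_M\langle F\wedge F^\vee\rangle\Big)=(-1)^{\nu+\nu^\vee}\,. \label{dirac0}
\ee
Thus the sign on each side is the Fourier transform of the flux shift on the other. Third, for every scalar configuration the integrals over the gauge fields satisfy
\be
Z_{G^\vee}(-1/\tau)=({\rm vol}\,T)^{\chi}\,(-i\tau)^{r(\chi+\sigma)/4}\,(i\bar\tau)^{r(\chi-\sigma)/4}\,Z_G(\tau)\,. \label{main0}
\ee
Here $r$ is the rank, and $\chi$ and $\sigma$ are the Euler number and signature of $M$. The prefactor is a local gravitational counterterm. In particular, there is no leftover phase depending on the monodromy. The version with 't Hooft fluxes is Eq.~(\ref{main}), and correlators of the field strength match as well.

Several earlier results lie close to these. Abelian duality on a general four-manifold is due to Witten and Verlinde~\cite{WV}, and torsion is treated in Ref.~\cite{DMW}. Girardello, Giveon, Porrati and Zaffaroni tested $S$-duality for all simple groups using the leading infrared term on a torus~\cite{GGPZ}. Vafa and Witten formulated the conjecture with 't Hooft fluxes on general manifolds~\cite{VW}. For orthogonal and symplectic groups, Witten identified two discrete torsions on the space around an orientifold plane, which are exchanged by the duality of the IIB string~\cite{Baryons}. Maxwell theory in such backgrounds, including its anomalies and the vanishing of its partition function, is studied in Refs.~\cite{HTY,CGL}. There the backgrounds are supplied by string theory. We compute them in the gauge theory, and the method applies equally to the exceptional groups. The two normalizers have appeared together in the study of dyon fusion rules~\cite{Skeleton}, and related shifts occur in the duality of Hitchin systems~\cite{DP}. To our knowledge the sign~(\ref{nu}), the law~(\ref{dirac0}), and the duality~(\ref{main0}) for general monodromy are new.

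The physical input is standard. We use the Wilsonian reduction to the light fields, the absence of coupling renormalization at ${\cal N}=4$, and the anomaly formula~(\ref{anom}) for the phase of a heavy fermion. The rest is topology and gaussian integration, with no further approximation. The result concerns the limit in which the charged fields are heavy. It is not a derivation of the duality at the origin of moduli space.

In \S2 we describe the fields and their fluxes, and exhibit the puzzle for $SO(3)$. In \S3 we compute the sign, and in \S4 we prove the quantization law. In \S5 we carry out the duality and show that it fixes the dual group. We close with some open questions.

\section{The Coulomb branch}

\subsection{Fields}

Let $G$ be compact and connected, with simple Lie algebra. Write $T=\ft/\Lambda$, so that the coroots $\alpha^\vee$ lie in $\Lambda$ and the roots $\alpha$ in the dual lattice $\Lambda^*$. The dual group has torus $\ft^*/\Lambda^*$ and the same Weyl group, with roots and coroots interchanged. Brackets $\langle\ \rangle$ denote the pairing of $\ft$ with $\ft^*$. We give the short coroots length-squared 2, and use the dual metric on $\ft^*$.\footnote{If the metric for $G^\vee$ is instead normalized by its own short coroots, then $-1/\tau$ becomes the familiar $-1/n_{\mathfrak g}\tau$, with $n_{\mathfrak g}=1,2,3$ the ratio of squared root lengths.}

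Spacetime is any closed oriented Riemannian four-manifold $M$. The four gauginos form a copy of the quaternions $\HH$, on which a subgroup $SU(2)$ of the $R$-symmetry acts from the left. We couple this subgroup to an $SO(3)$ bundle $Y$, with
\be
w_2(Y)=w_2(M) \label{spin}
\ee
so that the gauginos exist. The six scalars then take values in $Y\oplus\R^3$. On a spin manifold one can take $Y$ trivial, giving the untwisted theory. On any $M$ one can take the bundle of self-dual two-forms, as in Ref.~\cite{VW}.

On the Coulomb branch the scalars commute, and no root vanishes on all six. Their centralizer at each point is a maximal torus, so they reduce the $G$ bundle to an $N$ bundle. The gauge-invariant information in the scalars is a $W$ bundle, together with a section $\phi$ of the associated bundle $\ft\otimes(Y\oplus\R^3)$. From now on $\ft$, $\Lambda$ and their duals are understood to be twisted by this $W$ bundle. Every $W$ bundle occurs, because a generic section on a four-manifold misses a locus of codimension six.

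We hold the $W$ bundle and $\phi$ fixed. The metric on $\ft$ identifies these data for $G$ and $G^\vee$. What remains is to sum over the lifts of the $W$ bundle to an $N$ bundle, and to integrate over connections. The field strength $F$ is a $\ft$-valued two-form, normalized to have periods in $\Lambda$ when there is no monodromy. In terms of the $L^2$ norms of its self-dual and anti-self-dual parts, the weight is
\be
e^{-S}=\exp\left(i\pi\tau\|F_+\|^2-i\pi\bar\tau\|F_-\|^2\right),\qquad \tau=\frac{\theta}{2\pi}+\frac{4\pi i}{g^2}\,. \label{action}
\ee

The low energy limit is taken by scaling $\phi$ to infinity. The heavy bosons have positive determinants. Together with the modulus of the fermion Pfaffian they give a local functional whose dependence on $F$ disappears in the limit, since $\tau$ is not renormalized. We omit this functional. We also leave aside the massless gauginos, which like $\phi$ see only the $W$ bundle. The phase of the heavy Pfaffian must be kept.

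To describe the heavy fields, let $\hat M\to M$ be the cover whose fiber is the set of pairs $\pm\alpha$. The choice between $\alpha$ and $-\alpha$ defines a real line bundle $\ell$ on $\hat M$, and we write $a=w_1(\ell)$. The root planes form the bundle $R$. A choice of $\alpha$ orients the plane, so $w_1(R)=a$. The Euler class $e$ of $R$ has integer coefficients twisted by $\ell$. It is represented by the form $\alpha(F)$, and it reduces mod 2 to $w_2(R)$. Note that $\hat M$ and $\ell$ are the same for $G$ and $G^\vee$.

\subsection{Fluxes}

We need an explicit list of the lifts. Triangulate $M$ and order the vertices. Products of cochains will always be cup products. At each vertex $i$ choose a generic vector $u_i$ in the fiber $\ft$. Over a simplex the $W$ bundle is trivial, and for each root we can define
\be
\rho_\alpha(i)=\half\,{\rm sgn}\,\alpha(u_i)\,,\qquad \lambda_\alpha=\delta\rho_\alpha\,,\qquad \kappa_\alpha=\rho_\alpha\lambda_\alpha^2\,.
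\ee
These are odd under $\alpha\to-\alpha$. The integer cochain $\lambda_\alpha$ records whether a link crosses the hyperplane $\alpha=0$. Its reduction mod 2, denoted $a_\alpha$, represents $a$. We have
\be
\delta\kappa_\alpha=\lambda_\alpha^3\,,\qquad \kappa_\alpha=\half a_\alpha^2 \pmod 1\,. \label{kappa}
\ee
Sums over roots will always include one root from each pair $\pm\alpha$. Define
\be
\kappa=\sum_\alpha\alpha^\vee\kappa_\alpha\in C^2(M;\ft)\,,\qquad \kappa^\vee=\sum_\alpha\alpha\,\kappa_\alpha\in C^2(M;\ft^*)\,.
\ee

Tits~\cite{Tits} lifts each $w\in W$ to an element $\dot w\in N$. A simple reflection is lifted inside the corresponding $SU(2)$, and the lifts are multiplied along a reduced word. Their product law is (Ref.~\cite{LS}, Lemma 2.1.A)
\be
\dot w\,\dot w'=\exp\Big(\half\sum{}'\,\alpha^\vee\Big)\,(ww')\dot{}\;, \label{tits}
\ee
where $\exp$ is the projection $\ft\to T$. The primed sum is over the hyperplanes that separate $wC$ from both $C$ and $ww'C$, with $C$ the positive chamber. By~(\ref{kappa}), the exponent is just $\kappa$ mod $\Lambda$, evaluated on these three chambers. This way of building the extension out of the reflections is closely related to that of Ref.~\cite{DW}.

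On the open star of vertex $i$, use the frame in which $u_i$ lies in $C$. A lift has transition functions $\exp(\zeta_{ij})\,\dot w_{ij}$, with $\zeta_{ij}$ a $\ft$-valued function. By~(\ref{tits}), they are consistent when $x=\delta\zeta$ equals $\kappa$ mod $\Lambda$. The cocycle $x$ is then constant on each triple overlap, and it represents the class of $F$. Conversely, any such cocycle is of the form $\delta\zeta$, by a partition of unity, and $\zeta$ is unique up to a gauge transformation. Allowing for shifts of $\zeta$ by $\Lambda$, the set of flux sectors is
\be
{\cal F}=\big\{x\in C^2(M;\ft)\,:\ \delta x=0\,,\ \ x-\kappa\in C^2(M;\Lambda)\big\}\,\big/\,\delta C^1(M;\Lambda)\,. \label{sectors}
\ee
It is empty unless $\delta\kappa$ is trivial in $H^3(M;\Lambda)$. Otherwise $H^2(M;\Lambda)$ acts on it freely and transitively. The Tits lifts exist in the simply connected cover of $G$. Hence the 't Hooft flux $v(x)\in H^2(M;\pi_1G)$ is the class of $x-\kappa$ modulo the coroot lattice.

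\subsection{A puzzle}

Take $M=S^1\times\RP^3$ and rank one. Let four of the scalars be the coordinates of the sphere $S^3$ that covers $\RP^3$, and let the other two vanish. Then $\hat M=M$, and $a$ is the generator for $\RP^3$, with $a^3\neq0$.

For $SU(2)$ the coroot generates $\Lambda$. So $\delta\kappa$ reduces mod 2 to $a^3$, there is no gauge bundle, and the path integral is zero. For $SO(3)$ the normalizer is $O(2)$, and the sectors are labeled by the twisted group $H^2(M;\Z_\ell)=\Z_2$. There are two, both flat:
\be
R=1\oplus\ell\,,\qquad R=\ell'\otimes(1\oplus\ell)\,, \label{two}
\ee
where $\ell'$ is the M\"obius bundle on $S^1$. With the weight~(\ref{action}) they contribute equal positive amounts. Duality requires that something make them cancel.

\section{The gaugino sign}

\subsection{Heavy fermions}

Consider Weyl fermions on a closed oriented four-manifold $X$, taking values in a real bundle $E$ with orthogonal connection $\nabla$. (Only the product of $E$ with the spinors need exist globally.) Give them a large Majorana mass proportional to a symmetric unitary matrix $m$, which may vary with position. Regulate with Pauli-Villars masses proportional to the identity, and call the phase of the Pfaffian $\Phi(E,m)$. For adjoint fermions this regulator respects the full group $G$.

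The phase is multiplicative under direct sums, and $\Phi(E,1)=1$. Its change under a deformation of $m$ and $\nabla$ is fixed by the chiral anomaly~\cite{Heavy}:
\be
\Delta\ln\Phi=2\pi i\int_{X\times[0,1]}\omega(m)\,,\qquad \omega(m)=\half\Big[\hat A\wedge{\rm cs}(\nabla,m^{-1}\nabla m)\Big]_5\,. \label{anom}
\ee
Here ${\rm cs}$ is the transgression of the Chern character along the straight line between the two connections. The overall sign depends on the chirality convention and will not matter.

The transgression is gauge invariant and antisymmetric in its arguments. Since $\bar m=m^{-1}$, it follows that
\be
\omega(-m)=\omega(m)\,,\qquad \omega(\bar m)=-\omega(m)\,. \label{odd}
\ee
So $\omega$ vanishes wherever $m$ is real. If $m$ is real everywhere, it splits $E$ into eigenbundles $E_\pm$, and we can deform $\nabla$ at no cost until it preserves them. Rotating the phase of the mass on $E_-$ from $0$ to $\pi$ in~(\ref{anom}) then gives the familiar rule~\cite{WittenF}
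\be
\Phi(E,m)=(-1)^{{\rm ind}(E_-)/2}\,,\qquad {\rm ind}(E_-)=\int_X\hat A\wedge{\rm ch}(E_-\otimes\C)\,. \label{real}
\ee

\subsection{The mass matrix}

The heavy gauginos on $M$ are the same as fermions on $\hat M$ with $E=\HH\otimes R$. Let $n=(n',n'')$ be the unit vector along $\alpha(\phi)$ in $Y\oplus\R^3$, and regard $n'$ and $n''$ as imaginary quaternions. The Yukawa coupling gives a mass $|\alpha(\phi)|\,m$, with
\be
m=\Gamma\otimes J\,,\qquad \Gamma h=n'h+i\,h\,n''\quad(h\in\HH\otimes\C)\,. \label{mass}
\ee
Here $i$ is the unit of the factor $\C$, and $J$ is rotation by a right angle in $R$. Both $\Gamma$ and $J$ are antisymmetric and odd under $\alpha\to-\alpha$. Also $\Gamma\bar\Gamma=J^2=-1$ and $\det\Gamma=1$. Thus $m$ is well-defined, symmetric and unitary. It is real where $n''=0$.

Locally $R\otimes\C=L\oplus L^{-1}$, where $L$ has Chern form $f=\alpha(F)$. The transgression in~(\ref{anom}) factors as $(e^f+e^{-f})\,{\rm cs}(\nabla,\Gamma^{-1}\nabla\Gamma)$. The one-form part of the second factor is proportional to $d\ln\det\Gamma=0$. Therefore
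\be
\omega(m)=\big[{\rm cs}(\nabla,\Gamma^{-1}\nabla\Gamma)\big]_5\,, \label{wz}
\ee
which does not involve $R$. This is the known Wess-Zumino form for the scalars~\cite{WZ}.

To separate it off, introduce the flat bundle $R_0=1\oplus\ell$. Let $E_0$ and $m_0$ be built from it with the same $n$, and set
\be
\Phi_{\rm WZ}=\Phi(E_0,m_0)\,.
\ee
This depends on the gauge theory only through $\hat M$, $\ell$ and $n$. It is the same for $G$ and $G^\vee$, because $\alpha^\vee$ is a positive multiple of $\alpha$. We claim that
\be
\Phi(E,m)=(-1)^\nu\,\Phi_{\rm WZ}\,. \label{sign}
\ee

\subsection{Evaluating the sign}

By~(\ref{wz}), the ratio $\Phi(E,m)/\Phi_{\rm WZ}$ is unchanged when we deform $n$ or the connection on $R$. In general we cannot make the mass real everywhere. However, $R$ and $R_0$ differ only near a surface, and there we can.

Choose a generic section of $R$. It vanishes on a surface $\Sigma$ dual to $e$, and elsewhere it identifies $R$ with $R_0$, preserving $J$. After a small deformation, the three-component vector $n'$ has no zeros on $\Sigma$. We can then shrink $n''$ to zero on a tubular neighborhood $U$ of $\Sigma$. Finally, choose the connection on $R$ to agree with that on $R_0$ outside a smaller neighborhood $U_0$.

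Now add spectator fermions in $E_0$, with mass $-\bar m_0$. Outside $U_0$ we have $E=E_0$ and $m=m_0$, and the two sets of fermions can be mixed:
\be
m_\vartheta=\begin{pmatrix} m\cos\vartheta&\sin\vartheta\\ \sin\vartheta&-\bar m_0\cos\vartheta\end{pmatrix}.
\ee
This is symmetric and unitary. Deform $\vartheta$ from zero to a function that equals $\pi/2$ outside $U$, keeping it zero on $U_0$. The final mass is real everywhere.

The deformation produces no phase. On $U_0$ the mass is real throughout. Outside $U_0$, conjugation by the constant orthogonal matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ preserves the connection and takes $m_\vartheta$ to $-\bar m_\vartheta$. So $\omega(m_\vartheta)$ vanishes there too, by~(\ref{odd}). The phase of the combined system is therefore given by~(\ref{real}).

Repeat this with $R_0$ in place of $R$, and divide. The spectators cancel, and so do the index densities outside $U_0$. What is left is
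\be
\frac{\Phi(E,m)}{\Phi_{\rm WZ}}=(-1)^I\,,\qquad I=\half\int_{U_0}\Big({\rm ch}_2(E_-\otimes\C)-{\rm ch}_2(E_{0-}\otimes\C)\Big)\,,
\ee
with the projected connections on the eigenbundles.

On $U$, let $Q\subset Y$ be the plane orthogonal to $n'$, and $q$ its Euler form. Locally $\HH\otimes\C$ is two copies of $Q^{1/2}\oplus Q^{-1/2}$, on which $n'$ acts as $\pm i$. Likewise $J=\pm i$ on $L^{\pm1}$. So $E_-\otimes\C$ is two copies of $Q^{1/2}L\oplus Q^{-1/2}L^{-1}$, and its ${\rm ch}_2$ is $2(f+q/2)^2$. For $E_0$ we set $f=0$. Hence
\be
I=\int_{U_0}(f\wedge f+f\wedge q)\,.
\ee
The form $f$ is supported in $U_0$ and is dual to $\Sigma$, so both terms are integers. Mod 2, the first is $\int w_2(R)^2$, which equals $\int w_2(R)w_2(M)$ by Wu's formula. The second is $\int_\Sigma w_2(Q)$. From $Y=\ell\oplus Q$ we have $w_2(Q)=w_2(Y)+a^2$. Altogether
\be
I=\int_{\hat M}w_2(R)\,\big(w_2(M)+w_2(Y)+a^2\big)=\nu\pmod 2\,,
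\ee
using~(\ref{spin}). This establishes~(\ref{sign}).

The puzzle of \S2.3 is now resolved. The first bundle in~(\ref{two}) has $w_2=0$. The second has $w_2=w_1(\ell')\,a$, and so $\nu=1$. The two sectors cancel.

\section{Dirac quantization}

To go beyond this example we need a relation between the signs of the two theories. Let $x$ be a flux cocycle for $G$, and $y$ one for $G^\vee$, over the same $W$ bundle. We will prove that
\be
\int_M\langle x\,y\rangle-\int_M\big\langle(x-\kappa)(y-\kappa^\vee)\big\rangle=\half\nu(x)+\half\nu^\vee(y)\pmod 1\,. \label{dirac}
\ee
The second term on the left is an integer, so this gives~(\ref{dirac0}). The proof uses only the root system, and remains valid if either group is replaced by its adjoint form. The second term is then the pairing of the 't Hooft fluxes.

We will use one standard fact repeatedly. If a finite group acts freely on a set, then the equivariant functions of $k+1$ points of the set, with the usual alternating coboundary, compute the $k$th cohomology of the group. Restriction to a subgroup can be computed on a single orbit. Evaluating such a cocycle on the vertices of each simplex gives the corresponding characteristic class. In particular, since
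\be
H^4(\Z_2;\R/\Z)=0\,, \label{z2}
\ee
a closed 4-cochain mod 1 integrates to zero if it is a function of a collection of signs at the vertices, invariant under reversing all the signs together.

\subsection{Root planes}

The first step is to express $e$ in terms of $x$. Choose a reference unit vector in each root plane of the Lie algebra. In the resulting frames, the transition functions of $R$ are rotations by $2\pi(\alpha(\zeta)+\eta_\alpha)$. The 1-cochain $\eta_\alpha$, defined mod 1, comes from the action of $\dot w_{ij}$. It depends only on the relative position of $\alpha$, $u_i$ and $u_j$. Lifting it to a real cochain, odd in $\alpha$, we obtain an integer cocycle for the Euler class,
\be
e_\alpha=\alpha(x)+\delta\eta_\alpha\,. \label{euler}
\ee
The product law~(\ref{tits}) implies that $\delta\eta_\alpha=\alpha(\kappa)$ mod 1. Similarly, for the dual group $e^\vee_\beta=y(\beta^\vee)+\delta\eta^\vee_\beta$.

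Write $C_{\alpha\beta}=\alpha(\beta^\vee)$. In a sum over pairs of hyperplanes, we choose the relative sign of the roots so that $C_{\alpha\beta}\geq0$. For a pair that is not orthogonal, define the cochains mod 2
\be
\xi_{\alpha\beta}=\rho_\alpha-\rho_\beta\,,\qquad h^{(k)}_{\alpha\beta}=\sum_{i+j=k-1}a_\alpha^i\,\xi_{\alpha\beta}\,a_\beta^j\,.
\ee
Since $\delta\xi_{\alpha\beta}=a_\alpha+a_\beta$, the coboundary telescopes:
\be
\delta h^{(k)}_{\alpha\beta}=a_\alpha^k+a_\beta^k\,. \label{dh}
\ee
For an orthogonal pair, let $p_{\alpha\beta}$ be 1 if $\alpha+\beta$ is a root and 0 otherwise. Define $p^\vee_{\alpha\beta}$ in the same way using coroots. We claim that, with suitable reference vectors,\footnote{A formula of a similar kind for the action of the Tits lifts on root vectors is due to Kottwitz; see Ref.~\cite{Cass}. We derive the version that we need.}
\begin{align}
\eta_\alpha&=\half\sum_\beta C_{\alpha\beta}h^{(2)}_{\alpha\beta}+\half\sum_{\beta\perp\alpha}p_{\alpha\beta}\,a_\beta\pmod 1\,,\nonumber\\
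\eta^\vee_\beta&=\half\sum_\alpha C_{\alpha\beta}h^{(2)}_{\alpha\beta}+\half\sum_{\alpha\perp\beta}p^\vee_{\alpha\beta}\,a_\alpha\pmod 1\,. \label{eta}
\end{align}
The argument is the same for both lines, so consider the first. The coboundary of the right side is $\half\sum_\beta C_{\alpha\beta}(a_\alpha^2+a_\beta^2)$. Now $\sum_\beta C_{\alpha\beta}$ is even, because $\alpha$ evaluated on the sum of the positive coroots is twice the height of $\alpha$. So this coboundary is $\alpha(\kappa)$ mod 1, as required.

The difference of the two sides is therefore a 1-cocycle for the stabilizer of $\pm\alpha$, which acts on $\R/\Z$ by a sign. This stabilizer is the product of the $\Z_2$ generated by the reflection $s_\alpha$ and the group $W_\alpha$ generated by the reflections $s_\gamma$ with $\gamma\perp\alpha$. View the cocycle as a crossed homomorphism, by evaluating it on pairs $(u,wu)$. The coboundary of a constant $c$ takes the value $-2c$ on $s_\alpha$ and vanishes on $W_\alpha$. So the value on $s_\alpha$ can be removed by rotating the reference vectors. It remains to check each $s_\gamma$, on which the value does not depend on $u$.

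Take $u$ in a chamber for which $\gamma$ is simple. Then only the hyperplane $\gamma$ separates $u$ from $s_\gamma u$, and the right side of~(\ref{eta}) is $\half p_{\alpha\gamma}$. On the left side, the root vector for $\alpha$ is the zero weight state in a representation of spin $p_{\alpha\gamma}$ of the $SU(2)$ belonging to $\gamma$. The element $\dot s_\gamma$ acts on it by $(-1)^{p_{\alpha\gamma}}$. The two sides agree, and~(\ref{eta}) follows.

\subsection{Pairs of roots}

The integrand on the left of~(\ref{dirac}) is
\be
\sum_\alpha\alpha(x)\,\kappa_\alpha+\sum_\beta\kappa_\beta\,y(\beta^\vee)-\sum_{\alpha,\beta}C_{\alpha\beta}\,\kappa_\beta\kappa_\alpha\,.
\ee
By~(\ref{kappa}), the right side of~(\ref{dirac}) is the integral of $\sum e_\alpha\kappa_\alpha+\sum\kappa_\beta e^\vee_\beta$. Insert~(\ref{euler}) and integrate by parts. The fluxes $x$ and $y$ drop out, and~(\ref{dirac}) becomes the statement that $\int_M\Omega=0$ mod 1, where
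\be
\Omega=\sum_{\alpha,\beta}C_{\alpha\beta}\,\kappa_\beta\kappa_\alpha+\sum_\alpha\eta_\alpha a_\alpha^3+\sum_\beta a_\beta^3\,\eta^\vee_\beta\,.
\ee
Signs in the last two sums are immaterial, since $\eta$ and $\eta^\vee$ are half-integral. This quantity depends only on the $W$ bundle. If it were nonzero, the two theories would differ by a topological action for the Weyl group.

Using~(\ref{eta}), write $\Omega=\sum C_{\alpha\beta}K_{\alpha\beta}+\half\Theta$ mod 1, with
\begin{align}
K_{\alpha\beta}&=\kappa_\beta\kappa_\alpha+\half\Big(h^{(2)}_{\alpha\beta}\,a_\alpha^3+a_\beta^3\,h^{(2)}_{\alpha\beta}+h^{(5)}_{\alpha\beta}\Big)\,,\\
\Theta&=\sum_{\alpha,\beta}C_{\alpha\beta}\,h^{(5)}_{\alpha\beta}+\sum_{\alpha\perp\beta}\Big(p_{\alpha\beta}\,a_\beta a_\alpha^3+p^\vee_{\alpha\beta}\,a_\beta^3a_\alpha\Big)\,. \label{Theta}
\end{align}
The sums are over ordered pairs. The term $h^{(5)}$ has been added to both pieces in order to make $K_{\alpha\beta}$ closed. Indeed, by~(\ref{kappa}) and~(\ref{dh}), $\delta K_{\alpha\beta}$ is one half of
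\be
(a_\beta^3a_\alpha^2+a_\beta^2a_\alpha^3)+(a_\alpha^5+a_\beta^2a_\alpha^3)+(a_\beta^3a_\alpha^2+a_\beta^5)+(a_\alpha^5+a_\beta^5)\,,
\ee
which vanishes mod 2. Also, $K_{\alpha\beta}$ is a function of the signs $\rho_\alpha,\rho_\beta$, invariant under reversing both. So it integrates to zero by~(\ref{z2}), applied on the cover of $M$ that labels the pairs. We are left with $\Theta$.

Consider next the pairs for which $C_{\alpha\beta}$ and $C_{\beta\alpha}$ are both odd. These are the roots at $60^\circ$ or $30^\circ$. Let $\gamma=\alpha/|\alpha|+\beta/|\beta|$. It need not be a root, but the $u_i$ are generic, so $\rho_\gamma$ is still defined. The combination
\be
h^{(5)}_{\alpha\beta}+h^{(5)}_{\alpha\gamma}+h^{(5)}_{\beta\gamma}
\ee
is closed, and half of it integrates to zero by~(\ref{z2}). We may thus replace $h^{(5)}_{\alpha\beta}$ with $h^{(5)}_{\alpha\gamma}+h^{(5)}_{\beta\gamma}$. This is symmetric in $\alpha$ and $\beta$, so the two orderings cancel mod 2. For the simply laced groups and for $G_2$ there are no other terms, and the proof is complete.

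\subsection{Planes of type $B_2$}

The classification of root systems of rank two shows that three kinds of terms remain in~(\ref{Theta}). The integer $C_{\alpha\beta}$ is odd when $\alpha$ is short and $\beta$ is a long root at $45^\circ$. We have $p_{\alpha\beta}=1$ for the two short roots of a $B_2$ subsystem, and $p^\vee_{\alpha\beta}=1$ for its two long roots. Each of these pairs spans a unique plane of type $B_2$, so we can collect the terms plane by plane.

The contribution of one plane is closed, since each of its four hyperplanes occurs in two of the $h^{(5)}$. It is invariant under the Weyl group of $B_2$, which is the dihedral group $D$ of order 8 and the full symmetry group of this root system. So it defines a class in $H^4(D;\Z_2)$. A mod 2 cohomology class of $D$ is determined by its restrictions to the two subgroups $\Z_2\times\Z_2$~\cite{AM}. These are generated by the short reflections and by the long reflections.

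Take the first subgroup. Call the short roots $\epsilon_1,\epsilon_2$, with cocycles $a_1,a_2$, and restrict to the orbit of vectors $u=(\pm2,\pm1)$. On this orbit both long roots $\epsilon_1\pm\epsilon_2$ have the same sign as $\epsilon_1$. Hence $\xi=0$ for the two pairs $(\epsilon_1,\epsilon_1\pm\epsilon_2)$. For the two pairs $(\epsilon_2,\epsilon_2\pm\epsilon_1)$ the values of $\xi$ differ by 1, so their $h^{(5)}$ add up to $\sum_{i+j=4}a_2^ia_1^j$. The orthogonal short pair gives $a_2a_1^3+a_1a_2^3$, and the orthogonal long pair gives $2a_1^4=0$. In cohomology the total is
\be
a_1^4+a_1^2a_2^2+a_2^4=(a_1^2+a_1a_2+a_2^2)^2\,. \label{b2}
\ee
For the second subgroup, let $\beta_1,\beta_2$ be the long roots and use the orbit $\pm2\beta_1\pm\beta_2$. Both short roots $\half(\beta_1\pm\beta_2)$ now have the sign of $\beta_1$. The same steps, with long and short interchanged, give~(\ref{b2}) again.

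Let $\Pi$ be the three-dimensional representation of $D$ formed from the plane and its determinant. On either subgroup its Stiefel-Whitney class is $(1+a_1)(1+a_2)(1+a_1+a_2)$. Comparing with~(\ref{b2}), our class is $w_2(\Pi)^2$, which is the reduction mod 2 of the Pontryagin class $p_1(\Pi)$. It is to be integrated over the cover of $M$ that labels the $B_2$ planes. But $\Pi$ is a flat bundle there, so its Pontryagin number is zero. Thus $\int\Theta=0$, and~(\ref{dirac}) holds for all $G$.

\section{Montonen-Olive duality}

\subsection{Flux sums}

It costs nothing to include a background 't Hooft flux $v^\vee$ for the center of $G^\vee$. Represent it by a 2-cochain $c$ with values in the weight lattice. The set ${\cal F}^\vee$ of dual sectors is defined as in~(\ref{sectors}), with the condition $y-\kappa^\vee-c\in C^2(M;\Lambda^*)$. The pairing of 't Hooft fluxes is $v(x)\cdot v^\vee=\int\langle(x-\kappa)\,c\rangle$ mod 1. Define the phases
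\be
\psi(x)=(-1)^{\nu(x)}e^{-2\pi i\,v(x)\cdot v^\vee}\,,\qquad \psi^\vee(y)=(-1)^{\nu^\vee(y)}\,.
\ee
Writing $x\cdot y=\int\langle x\,y\rangle$, the quantization law~(\ref{dirac}) reads
\be
\psi(x)\,e^{2\pi i\,x\cdot y}=\psi^\vee(y)\,. \label{kernel}
\ee

Let $t_k$ be the order of the torsion subgroup of $H^k(M;\Lambda)$. Let $V_k$ be the volume of a unit cell of its image in the harmonic $k$-forms, and $b_k$ the dimension of that space. Define $t_k^\vee$ and $V_k^\vee$ in the same way for $\Lambda^*$. By Poincar\'e duality the harmonic lattices in degrees $k$ and $4-k$ are dual, and
\be
V_k^\vee=1/V_{4-k}\,,\qquad t_k^\vee=t_{5-k}\,. \label{pd}
\ee
For a smooth rapidly decreasing function ${\cal G}$ on the harmonic two-forms, let $\hat{\cal G}(y)=\int dx\,{\cal G}(x)e^{-2\pi i\,x\cdot y}$. We claim that
\be
\frac{V_2}{t_2}\sum_{x\in{\cal F}}\psi(x)\,{\cal G}(x)=\frac1{t_2^\vee}\sum_{y\in{\cal F}^\vee}\psi^\vee(y)\,\hat{\cal G}(y)\,. \label{poisson}
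\ee
This is the global form of the step in which the Bianchi identity is traded for a multiplier.

Suppose first that both sets are nonempty, and choose $x_0$ and $y_0$ in them. By~(\ref{kernel}), the phases do not change under torsion shifts, so the sums over torsion just cancel the denominators. On the left, substitute $\psi(x)=\psi^\vee(y_0)e^{-2\pi i\,x\cdot y_0}$. Poisson resummation over the shifted lattice gives
\be
\sum_{z'}\psi^\vee(y_0)\,e^{2\pi i\,x_0\cdot z'}\,\hat{\cal G}(y_0+z')\,,
\ee
with $z'$ in the dual lattice. By~(\ref{kernel}) again, the coefficient is $\psi^\vee(y_0+z')$. This is the right side of~(\ref{poisson}).

If one set is empty, we must show that the other sum vanishes. From~(\ref{euler}) and~(\ref{kappa}), for $z\in H^2(M;\Lambda)$ and $z'\in H^2(M;\Lambda^*)$,
\be
\psi(x+z)=\psi(x)\,e^{-2\pi i\,z\cdot(\kappa^\vee+c)}\,,\qquad \psi^\vee(y+z')=\psi^\vee(y)\,e^{2\pi i\,\kappa\cdot z'}\,. \label{shift}
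\ee
The set ${\cal F}$ is empty precisely when the class of $\kappa$ in $H^2(M;\ft/\Lambda)$ does not come from $H^2(M;\ft)$. By Poincar\'e duality, these two groups are the homomorphisms from $H^2(M;\Lambda^*)$ to $\R/\Z$ and to $\R$. A homomorphism to $\R/\Z$ fails to lift to $\R$ precisely when it is nontrivial on torsion. In that case the sum of $\psi^\vee$ over torsion shifts is zero, by~(\ref{shift}). The same argument applies when ${\cal F}^\vee$ is empty, with $\kappa^\vee+c$ in place of $\kappa$. So~(\ref{poisson}) holds in all cases. A scalar configuration that is forbidden by topology in one theory is removed by interference in the other.

\subsection{The path integral}

Two connections on the same lift differ by a $\ft$-valued one-form, and the gauge transformations take values in $T$. So the integral within a sector is gaussian, and is the same for all sectors. The zero modes form a torus of volume $V_1$. The covariantly constant gauge transformations form a group of volume $V_0t_1$, by which we must divide. With the measure used by Witten~\cite{WV}, in which only the zero modes contribute powers of the coupling,
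\be
Z_G(\tau)=\Phi_{\rm WZ}\,\Delta\,({\rm Im}\,\tau)^{(b_1-b_0)/2}\,\frac{V_1}{V_0t_1}\sum_{x\in{\cal F}}(-1)^{\nu(x)}e^{-S(x)}\,. \label{Z}
\ee
The action is evaluated on the harmonic representative. The factor $\Delta$ contains the determinants of the nonzero modes and numerical constants. It depends only on the flat orthogonal bundle $\ft\cong\ft^*$, so it is common to the two theories. Let $Z_G^v$ be the part of~(\ref{Z}) with 't Hooft flux $v$. Let $Z_{G^\vee}(\tau;v^\vee)$ be the same expression for the dual group, summed over ${\cal F}^\vee$.

Take ${\cal G}=e^{-S}$ in~(\ref{poisson}). Its transform is $(-i\tau)^{-b_+/2}(i\bar\tau)^{-b_-/2}$ times the dual weight at coupling $-1/\tau$, where $b_\pm$ count the self-dual and anti-self-dual harmonic forms. Also ${\rm Im}(-1/\tau)={\rm Im}\,\tau/|\tau|^2$. Since the bundle $\ft$ is flat and orthogonal, the index theorem gives $b_0-b_1+b_\pm=r(\chi\pm\sigma)/2$. These combine into the powers of $\tau$ and $\bar\tau$ in~(\ref{main0}). By~(\ref{pd}), the remaining factor in the ratio of the two sides is
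\be
\frac{V_1^\vee}{V_0^\vee t_1^\vee}\;\frac{V_0t_1}{V_1}\;\frac{V_2t_2^\vee}{t_2}=\prod_{k=0}^4\left(\frac{V_k}{t_k}\right)^{(-1)^k}\equiv{\cal T}(\Lambda)\,.
\ee

This is a Reidemeister torsion, as in the untwisted case~\cite{DMW}, and it can be evaluated directly. Let $\Lambda'\subset\Lambda$ be a $W$-invariant sublattice of finite index. The long exact sequence in cohomology gives
\be
\frac{{\cal T}(\Lambda')}{{\cal T}(\Lambda)}=\prod_k\big|H^k(M;\Lambda/\Lambda')\big|^{(-1)^k}=|\Lambda/\Lambda'|^{\chi}\,,
\ee
where the last step counts cochains. So ${\cal T}(\Lambda)/{\rm vol}(\ft/\Lambda)^\chi$ is the same for any two commensurable invariant lattices. The metric makes $\Lambda^*$ commensurable with $\Lambda$. On the other hand, by~(\ref{pd}) this ratio is inverted when $\Lambda$ is replaced by $\Lambda^*$. Being positive, it must equal 1. Thus ${\cal T}(\Lambda)=({\rm vol}\,T)^\chi$, whatever the monodromy.

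We have arrived at the duality,
\be
\begin{split}
Z_{G^\vee}(-1/\tau;v^\vee)={}&({\rm vol}\,T)^{\chi}\,(-i\tau)^{r(\chi+\sigma)/4}\,(i\bar\tau)^{r(\chi-\sigma)/4}\\
&\times\sum_{v\in H^2(M;\pi_1G)}e^{-2\pi i\,v\cdot v^\vee}Z_G^v(\tau)\,.
\end{split}\label{main}
\ee
For $v^\vee=0$ this is~(\ref{main0}). For $G$ adjoint it has the form conjectured for the full theory in Ref.~\cite{VW}.

The same formula holds with sources. Let $B$ be a $\ft^*$-valued two-form. Insert $\exp(2\pi i\int\langle F\wedge B\rangle)$ on the right of~(\ref{main}), and replace $F^\vee$ by $F^\vee-B$ in the action on the left. The harmonic part of $B$ is covered by~(\ref{poisson}), and the exact part drops out of both sides. The coexact part $B_c$ multiplies the right side by $\exp(-\pi\|B_c\|^2/{\rm Im}\,\tau)$. It multiplies the left side by $\exp(-\pi|\tau'|^2\|B_c\|^2/{\rm Im}\,\tau')$, with $\tau'=-1/\tau$, and these factors are equal. Differentiating in $B$ matches all correlators of the field strength, including contact terms.

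\subsection{The dual group}

Maxwell duality tells us that the dual theory has torus $\ft^*/\Lambda^*$ and Weyl group $W$. These do not always determine the group. We now show that~(\ref{main0}) does: it holds for no other simple group with this torus and Weyl group.

A reflection $1-\alpha^\vee\otimes\alpha$ fixes $\alpha$ and $\alpha^\vee$ up to opposite rescalings. Both must be lattice vectors, and $\alpha(\alpha^\vee)=2$, so apart from a sign the only freedom is a factor of two. If two groups differ in this way, one of them has a root divisible by two in its character lattice. All Cartan integers $\alpha(\beta^\vee)$ of that root are even, so it is a long root of $C_n$ with $n\geq1$. Half of it is a weight of the fundamental representation. This group is therefore $Sp(n)$, and the other is $SO(2n+1)$. It suffices to show that these two have different path integrals~(\ref{Z}).

Take $M=(S^2\times T^2)/\Z_2$, where $\Z_2$ acts antipodally on the sphere and reflects one circle. This is a spin manifold, and a torus bundle over $\RP^2$. Let $\ell$ be the orientation bundle of the base. The group $H^2(M;\Z_\ell)$ has rank two. It contains the Euler class $q$ of the tangent plane to the base, which reduces mod 2 to $a^2$. It also contains the class $e_0$ dual to a section at a fixed point of the reflection. Since $q\cdot q=0$ and $q\cdot e_0=\pm1$, these form a basis modulo torsion.

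For $SO(3)$ every Euler class occurs. For $SU(2)$ the bundle $R\oplus\ell$ must be spin, which means that $e=q$ mod 2. With $j$ and $k$ integers, the sectors are as follows.
\begin{center}
\begin{tabular}{rcc}
& Euler class & gaugino sign\\ \hline
$SO(3)$ & $j\,e_0+k\,q$ & $(-1)^j$\\
$SU(2)$ & $2j\,e_0+(2k+1)\,q$ & $+1$
\end{tabular}
\end{center}
One can see the duality at work: Poisson resummation turns the alternating sign in the first row into the shift in the second.

For general $n$, let the monodromy be the reflection of a single coordinate of the torus. The structure groups reduce to the normalizers in $SO(3)$ and $SU(2)$, times $U(1)^{n-1}$. Then $Sp(n)$ has no flat sector, and its flux sum goes to zero at weak coupling. But $SO(2n+1)$ has flat sectors, all with positive sign, and its flux sum goes to $t_2$. The prefactors in~(\ref{Z}) are the same, so the path integrals differ, as claimed.

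\subsection{Remarks}

The other generator of the duality group is immediate. Under $\tau\to\tau+1$, each sector is multiplied by $e^{2\pi i}$ raised to the instanton number of the associated $G$ bundle. The fractional part of this number depends only on $v$~\cite{VW}, so $Z_G^v$ acquires the same phase as in the full theory.

In rank one the moduli space is a cone over $\RP^5$, and the cocycle $\lambda_\alpha^3$ represents the generator of $H^3(\RP^5;\Z_\ell)=\Z_2$. The shift of the $SU(2)$ flux is the effect of a half-integral Neveu-Schwarz two-form on a D3-brane. The $SO(3)$ sign is the coupling of the brane's flux to a half-integral Ramond-Ramond two-form. These are the assignments of discrete torsion found in Ref.~\cite{Baryons}. In the gauge theory the first is classical and the second arises at one loop.

The matter content is essential. With no gauginos, or with two copies of the quartet~(\ref{mass}), there would be no sign, and the duality would fail in the example of \S2.3.

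\section{Discussion}

The calculation in \S3 refers only to the perturbative fields of the theory with group $G$. Yet its result, through Eq.~(\ref{shift}), is the class $\kappa^\vee$ that defines the extension~(\ref{ext}) for $G^\vee$. A non-Abelian subgroup of the magnetic gauge group, large enough to determine the whole, has thus emerged from a change of variables in the electric path integral. This is also a test that the conjecture could have failed, either in the coefficient of the sign or in the residual phase $\Omega$.

There are some natural next steps. We have treated local operators and background fluxes, but not Wilson and 't Hooft lines. A line with Weyl monodromy should carry a representation of a subgroup of $N$ or of its dual, and it would be good to follow this through the transform. One could also allow a general $Spin(6)$ background for the $R$-symmetry. The regulator used here is then unavailable, and the anomaly must be carried along on both sides.

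The larger problem is to reach the singular locus, where the charged fields become light and the integral ceases to be gaussian. Our method says nothing about the dynamics there. Any future derivation of the full duality must, however, reduce to~(\ref{main}) when the scalars are large.

\end{document}
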